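\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}

\title[Existence and optimality of Bernstein duals]{Existence and optimality of Bernstein duals for Markov processes on the unit interval and on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

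\begin{document}
\maketitle

\begin{abstract}
Bernstein duality expresses the sampling probabilities of a Markov process on a simplex through a Markov chain of polynomials. So far it has been established model by model. We determine when it holds: a process has a bounded Bernstein dual if and only if it is Feller and the polynomials form a core for its generator. For processes on $[0,1]$ that leave both endpoints, one further inequality characterises the existence of a dual whose coefficients never grow.

We then show that bounding the distance to stationarity by the absorption time of a dual loses nothing. A suitable dual attains the total variation distance up to an arbitrarily small error, and an absorbed dual exists if and only if the process is uniformly ergodic. For monotone processes, the optimal absorption time is that of the Siegmund dual. Finally, we construct an ancestral dual for $\Lambda$-Wright--Fisher processes with any finite number of types and arbitrary Lipschitz selection.
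\end{abstract}

\textbf{Keywords:} Bernstein duality; Siegmund duality; core of a generator; distance to stationarity; $\Lambda$-Wright--Fisher process; frequency-dependent selection; Bernoulli factory

\section{Introduction}

Duality turns a question about one Markov process into a question about another. Two processes $X$ and $V$ are dual with respect to a function $H$ if
\[
\E_x[H(X_t,v)]=\E_v[H(x,V_t)]
\]
for all times and starting points. When the functions $H(\cdot,v)$ determine distributions, this identity yields uniqueness for the martingale problem of $X$ and transfers long-term properties from $V$ to $X$; see \cite{JK} for a survey. The difficulty is to find $V$. For $H(x,y)=\mathbf 1_{\{x\geq y\}}$ the matter was settled by Siegmund \cite{Sieg}: up to regularity, a dual exists exactly when $X$ is stochastically monotone.

In population genetics, $X_t$ is a vector of type frequencies and $V$ describes the potential ancestors of a sample, as in the ancestral selection graph \cite{KN}. The classical choice $H(x,n)=x^n$ requires special structure (see \cite{GOS}, and \cite{FV} for the related Laplace duality). Cordero, Hummel and Schertzer \cite{CHS} enlarged the class of duality functions to all polynomials, written in the Bernstein basis. The dual is then a Markov chain of coefficient vectors, and its degree $L_t$ counts ancestral lines. Such \emph{Bernstein duals} have been constructed for two types with polynomial selection \cite{CHS}, with mutation and random environments \cite{CHV}, and for non-polynomial two-type models by means of Bernoulli factories \cite{KLS}. Recently, Hummel \cite{Hum} treated several types with polynomial drift; see also \cite{Ang}. Each of these constructions starts from a particular model.

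Cordero and V\'echambre \cite{CV} instead take the existence of a dual as a hypothesis. They show that if the coefficients of the dual do not grow and $L$ is absorbed at $0$, then $X$ is uniformly ergodic, and the probability that $L_t\neq0$ bounds the distance to stationarity. This raises two questions. Which processes have a Bernstein dual? And how much is lost in the bound? The second question matters in applications, because absorption is proved in \cite{CHV,Hum} only when coalescence and mutation outweigh selection.

Our answer to the first question is an analogue of Siegmund's theorem. A process has a bounded Bernstein dual if and only if it is Feller and the polynomials form a core for its generator (Theorem \ref{thm:exist}). The core property is the usual analytic form of well-posedness, so the classical implication from duality to uniqueness can be reversed. On $[0,1]$, for processes that leave both endpoints, we also characterise the existence of a dual satisfying the contraction condition of \cite{CV} (Theorem \ref{thm:contr}).

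The answer to the second question is that nothing is lost if the dual is well chosen. The smallest possible probability of non-absorption equals the total variation distance between the laws issued from two worst starting points. Moreover, absorption of some dual is necessary as well as sufficient for uniform ergodicity (Theorem \ref{thm:opt} and Corollary \ref{cor:opt}). This also gives an exact relation between the Bernstein and Siegmund duals (Corollary \ref{cor:sieg}).

We apply these results to $\Lambda$-Wright--Fisher processes with types $0,\dots,d$, whose generator is
\begin{align}\label{eq:gen}
Af(x)={}&\sum_i x_i\big(\sigma_i(x)-x\cdot\sigma(x)\big)\partial_if(x)+\sum_{i,j}\theta_{ij}x_i(\partial_j-\partial_i)f(x)\\
&+\frac{\Lambda(\{0\})}2\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_{ij}f(x)\nonumber\\
&+\int_{(0,1]}\sum_ix_i\big[f((1-r)x+re_i)-f(x)\big]\frac{\Lambda(\dd r)}{r^2}.\nonumber
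\end{align}
Here $\sigma$ describes selection, the $\theta_{ij}\geq0$ are mutation rates, and $\Lambda$ is a finite measure on $[0,1]$. With two types we write $x=x_1$ and, as in \cite[(1.1)]{CV}, allow the additional terms
\begin{equation}\label{eq:env}
\int\big[f(x+rx(1-x))-f(x)\big]\frac{\mu(\dd r)}{|r|}+\int\big[f((1-|r|)x+r^+)-f(x)\big]\frac{\nu(\dd r)}{|r|},
\end{equation}
where $\mu$ and $\nu$ are finite measures on $(-1,1)\setminus\{0\}$. They model a random environment and coordinated mutation.

For every Lipschitz $\sigma$ we construct a dual of the classical, genealogical kind (Theorem \ref{thm:lip}). The new feature is that all lines are used together to estimate the type frequencies, so that departures from simple branching occur at a rate that does not grow with the number of lines. For two types, $\Lambda\neq0$ and bidirectional mutation, we deduce that an absorbed dual exists however strong selection is (Corollary \ref{cor:wf}).

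The general construction follows a polynomial approximation of the semigroup and repairs the error by rare jumps. It draws on several known ideas. The repair uses series of Bernstein polynomials, as in the Bernoulli factories of \cite{KO,NP}, which were brought into duality theory in \cite{KLS}; it is also close in spirit to the debiasing of \cite{RG}. The absorption step imitates the optimal strong stationary times of \cite{AD}. The role of convexity in the existence of duals is discussed in \cite{JK}. Like maximal couplings, our optimal duals are built from the semigroup. They show that the method is complete, but they do not by themselves compute a rate of convergence.

Section \ref{s2} contains the definitions and the main results. The general theorems are proved in Section \ref{s3} and the results on $\Lambda$-Wright--Fisher processes in Section \ref{s4}. Appendix \ref{app} collects facts about Bernstein polynomials.

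\section{Preliminaries and main results}\label{s2}

\subsection{Notation}
Fix $d\geq1$ and let $\Delta\coloneqq\{x\in[0,1]^{d+1}:x_0+\dots+x_d=1\}$, with vertices $e_0,\dots,e_d$. For $d=1$ we identify $\Delta$ with $[0,1]$. For $f\in C(\Delta)$, let $\|f\|$ be the supremum norm and set
\[
\omega(f)\coloneqq\tfrac12(\max f-\min f).
\]
A \emph{mixture} is a finite or countable convex combination.

Let $\Pi(n)$ be the set of $\alpha\in\N_0^{d+1}$ whose entries sum to $n$, and let $b_\alpha(x)\coloneqq\binom n\alpha x^\alpha$. Let $\V$ be the disjoint union of the spaces $\R^{\Pi(n)}$, $n\geq0$. For $v\in\R^{\Pi(n)}$ we write
\[
\deg v\coloneqq n,\qquad |v|\coloneqq\max_\alpha|v_\alpha|,\qquad H_v\coloneqq\sum_{\alpha\in\Pi(n)}v_\alpha b_\alpha .
\]
Thus $\|H_v\|\leq|v|$, and vectors of degree $0$ are constants.

Throughout, $X$ is a time-homogeneous Markov process on $\Delta$ with semigroup $(P_t)$. It is \emph{Feller} if $(P_t)$ is a strongly continuous semigroup on $C(\Delta)$, and its generator is then denoted by $A$. The polynomials \emph{form a core} if they belong to the domain of $A$ and are dense in it for the norm $\|f\|+\|Af\|$.

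\subsection{Bernstein duality}
A \emph{chain} on $\V$ is a continuous-time Markov chain with jump rates $q(v,w)$ such that $q(v)\coloneqq\sum_wq(v,w)<\infty$ and vectors of degree $0$ are absorbing. Only countably many states can be reached from a given one. We set $L_t\coloneqq\deg V_t$.

\begin{defi}[Bernstein dual]\label{def:dual}
A non-explosive chain $V$ on $\V$ is a \emph{Bernstein dual} of $X$ if
\begin{equation}\label{eq:dual}
\E_x[H_v(X_t)]=\E_v[H_{V_t}(x)],\qquad x\in\Delta,\ v\in\V,\ t\geq0.
\end{equation}
It is \emph{bounded} if, for each $v$, the states reachable from $v$ have bounded norm. It is \emph{contractive} if $|V_t|\leq|v|$ for all $t$, $\Pb_v$-almost surely, for each $v$. It is \emph{absorbed} if $L$ reaches $0$ almost surely from each $v$.
\end{defi}

This is \cite[Def.~2.1]{CV} on a simplex, with the dual taken to be a jump chain, as in \cite{CHS,CHV,Hum}. Contractivity is equivalent to \cite[Cond.~2.2]{CV}. That condition asks that $V_t=C_tv$ for linear maps $C_t$ of norm at most $1$ which stop changing once $L_t=0$. Since the maps may depend on $v$, maps of rank one will do whenever $|V_t|\leq|v|$.

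In general, $L$ need not be Markov. The duals arising from ancestral graphs have more structure.

\begin{defi}[Ancestral dual]
A Bernstein dual is \emph{ancestral} if there are rates $\lambda_{n,m}$ and stochastic matrices $K_{n,m}$, indexed by $\Pi(m)\times\Pi(n)$, such that each $v$ of degree $n$ jumps to $K_{n,m}v$ at rate $\lambda_{n,m}$.
\end{defi}

An ancestral dual is contractive, and $L$ is then a Markov chain. The entry $K_{n,m}(\gamma,\alpha)$ is the probability that $n$ lines have type composition $\alpha$ when their $m$ potential ancestors have composition $\gamma$.

\subsection{Existence of Bernstein duals}
The first result identifies the processes to which Bernstein duality applies.

\begin{theo}[Bounded duals]\label{thm:exist}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has a bounded Bernstein dual.
\item[(ii)] For each $\epsilon>0$, $X$ has a Bernstein dual such that $|V_t|\leq(1+\epsilon)|v|$ for all $t$, $\Pb_v$-almost surely, for each $v$.
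\item[(iii)] $X$ is Feller and the polynomials form a core for its generator.
\end{enumerate}
\end{theo}

Removing the factor $1+\epsilon$ requires a condition at the boundary.

\begin{theo}[Contractive duals]\label{thm:contr}
Let $d=1$ and assume that
\begin{equation}\label{eq:leave}
\liminf_{t\downarrow0}t^{-1}\E_z[X_t(1-X_t)]>0,\qquad z\in\{0,1\}.
\end{equation}
Then $X$ has a contractive Bernstein dual if and only if it is Feller, the polynomials form a core, and for all $i,j\geq0$ there is $C_{ij}<\infty$ such that
\begin{equation}\label{eq:K}
A\big(x^i(1-x)^j\big)\geq-C_{ij}\,x^i(1-x)^j\quad\text{on }[0,1].
\end{equation}
\end{theo}

For absorbing endpoints, or for $d\geq2$, we do not have a general criterion for contractivity. Theorem \ref{thm:exist} still applies there, and Theorem \ref{thm:lip} below provides contractive duals for $\Lambda$-Wright--Fisher processes.

\begin{remark}
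Let $A=\frac12a\,\partial^2+b\,\partial$ on $[0,1]$. Assume that $a\geq0$ is $C^2$ and vanishes at $0$ and $1$, and that $b$ is Lipschitz with $b(0)\geq0\geq b(1)$. Smooth functions, and hence polynomials, form a core \cite[Thm.~8.2.1]{EK}, and \eqref{eq:K} is checked directly. So every such diffusion has a bounded Bernstein dual, and a contractive one if $b(0)>0>b(1)$. This covers frequency-dependent neutral reproduction, $a(x)=x(1-x)\gamma(x)$, for any nonnegative $\gamma\in C^2$. The case of affine $\gamma$ is studied genealogically in \cite{BCD}.
\end{remark}

\subsection{Distance to stationarity and optimal duals}
As in \cite{CV}, we call $X$ \emph{uniformly ergodic} if $\sup_xW_1(P_t(x,\cdot),\rho_\infty)\to0$ for some stationary distribution $\rho_\infty$, where $W_1$ is the Wasserstein distance. A Feller process on $\Delta$ has a stationary distribution, and the Lipschitz ball is compact modulo constants. Hence, for Feller processes, uniform ergodicity is equivalent to $\omega(P_tp)\to0$ for every polynomial $p$. We also set
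\[
D(t)\coloneqq\sup_{x,y\in\Delta}d_{\mathrm{TV}}\big(P_t(x,\cdot),P_t(y,\cdot)\big)=\sup_{f\in C(\Delta),\,\|f\|\leq1}\omega(P_tf).
\]
This function is nonincreasing and submultiplicative. It lies between $\sup_xd_{\mathrm{TV}}(P_t(x,\cdot),\rho_\infty)$ and twice that quantity.

If $|V_t|\leq M$ under $\Pb_v$, then \eqref{eq:dual} gives
\begin{equation}\label{eq:lower}
\omega(P_tH_v)\leq M\,\Pb_v(L_t\neq0),
\end{equation}
because $H_{V_t}$ is constant on $\{L_t=0\}$. In particular, $D(t)\leq\sup_v\Pb_v(L_t\neq0)$ for every contractive dual. This is the mechanism behind \cite[Thm.~2.8]{CV}. The next result shows that the inequality can be reversed, at all times simultaneously.

\begin{theo}[Optimal duals]\label{thm:opt}
Assume that $X$ has a bounded Bernstein dual, and let $\epsilon\in(0,1)$. Then $X$ has a Bernstein dual with the following properties.
\begin{enumerate}
\item[(1)] It satisfies the bound in Theorem \ref{thm:exist}(ii). It is contractive if $X$ has a contractive dual.
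\item[(2)] For all $t\geq0$, we have $\sup_{v}\Pb_v(L_{t+\epsilon}\neq0)\leq D(t)+\epsilon$.
\item[(3)] It is absorbed if $X$ is uniformly ergodic.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:opt}
Assume that $X$ has a contractive Bernstein dual. Then $X$ is uniformly ergodic if and only if it has an absorbed contractive dual. Moreover, for $t>0$ and $v\neq0$, with infima taken over all contractive duals,
\begin{gather}
\inf_V\Pb_v(L_t\neq0)=\omega(P_tH_v)/|v|,\label{eq:exact}\\
D(t)\leq\inf_V\sup_w\Pb_w(L_t\neq0)\leq D(t-),\label{eq:tv}\\
\inf_V\lim_{s\to\infty}\tfrac1s\log\sup_w\Pb_w(L_s\neq0)=\lim_{s\to\infty}\tfrac1s\log D(s).\label{eq:rate}
\end{gather}
\end{cor}

\subsection{Connecting Bernstein and Siegmund dualities}
Let $d=1$. A \emph{Siegmund dual} of $X$ is a Markov process $Y$ such that $\Pb_x(X_t\geq y)=\Pb_y(Y_t\leq x)$ for $x,y\in[0,1]$. We allow $Y$ to be killed, that is, sent to a cemetery state larger than $1$.

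Neither duality implies the other. Reflected Brownian motion has a Siegmund dual, but no bounded Bernstein dual, since $x$ is not in the domain of its generator. The process that jumps from $x$ to $1-x$ at rate one has a Bernstein dual and is not monotone. When both duals exist, \cite[Thm.~2.5]{CV} approximates the distribution function of $Y_t$ through $V_t$. Their absorption times are related exactly.

\begin{cor}\label{cor:sieg}
Assume that $X$ has a Siegmund dual $Y$ and a contractive Bernstein dual. Let $v=(v_0,\dots,v_n)$ be nondecreasing with $v_0=-1$ and $v_n=1$, and let $Y_0$ have distribution function $F\coloneqq(1+H_v)/2$. Then
\[
\inf_V\Pb_v(L_t\neq0)=\Pb_F(0<Y_t\leq1),\qquad t>0.
\]
\end{cor}

\subsection{Applications to $\Lambda$-Wright--Fisher processes}
Let $A$ be the operator \eqref{eq:gen}, to which \eqref{eq:env} may be added when $d=1$.

\begin{theo}[Lipschitz selection]\label{thm:lip}
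Let $\sigma\colon\Delta\to\R^{d+1}$ be Lipschitz. Then the martingale problem for $A$ on polynomials is well posed, and its solution has an ancestral Bernstein dual. Selection contributes to $L$ jumps from $n$ to $n+2$ at rate at most $Cn$, and further jumps at total rate at most $C$. The constant $C$ depends only on $\sigma$ and $d$.
\end{theo}

There is no assumption on $\Lambda$, which may vanish, or on the mutation rates. Hence Corollary \ref{cor:opt} applies to all these processes. With two types we obtain the following.

\begin{cor}\label{cor:wf}
Let $d=1$, let $\sigma$ be Lipschitz and let $\Lambda\neq0$. Assume that $\theta_{01}+\nu((0,1))>0$ and $\theta_{10}+\nu((-1,0))>0$. Then $X$ has an absorbed contractive Bernstein dual.
\end{cor}

In \cite{CHV}, absorption is proved for polynomial $\sigma$ when the branching rate per line is smaller than the sum of the total mutation rate and $\int|\log(1-r)|r^{-2}\Lambda(\dd r)$. If the integral is finite, this excludes strong selection. The dual in Corollary \ref{cor:wf} needs no such restriction. Its rates depend on the coefficients and not only on the number of lines.

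\section{Proofs of the existence and optimality results}\label{s3}

\subsection{Duals and generators}
We first relate \eqref{eq:dual} to the identity
\begin{equation}\label{eq:ident}
AH_v=\sum_wq(v,w)(H_w-H_v),\qquad v\in\V.
\end{equation}
For a finite set $G\subset\V$, let $\tau_G$ be the exit time of the chain from $G$. If the chain is non-explosive, then $\tau_G\to\infty$ as $G$ increases to the set of reachable states.

\begin{lemme}\label{lem:nec}
If $X$ has a bounded Bernstein dual, then $X$ is Feller, \eqref{eq:ident} holds, and the polynomials form a core.
\end{lemme}

\begin{proof}
Fix $v$ and let $M$ bound the norms of the states reachable from $v$. The series $P_tH_v=\sum_w\Pb_v(V_t=w)H_w$ converges uniformly, and $\|P_tH_v-H_v\|\leq2Mq(v)t$. Since polynomials are dense, $X$ is Feller.

By dominated convergence, two or more jumps occur before time $t$ with probability $o(t)$. The probability of exactly one jump, ending at $w$, is at most $q(v,w)t$ and is asymptotic to this quantity. Hence $t^{-1}(P_tH_v-H_v)$ converges uniformly to the right-hand side of \eqref{eq:ident}.

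For a finite set $G\ni v$, the function $u\coloneqq\E_v\int_0^{\tau_G}e^{-t}H_{V_t}\dd t$ is a finite linear combination of polynomials. By \eqref{eq:ident} and Dynkin's formula for $V$,
\[
(1-A)u=H_v-\E_v\big[e^{-\tau_G}H_{V_{\tau_G}}\big].
\]
The last term has norm at most $M\E_v[e^{-\tau_G}]$, which tends to $0$ as $G$ increases. So $1-A$ maps the polynomials onto a dense subspace, and they form a core \cite[Prop.~1.3.1]{EK}.
\end{proof}

\begin{lemme}\label{lem:suff}
Let $A$ be a linear map from the polynomials to $C(\Delta)$, and let $X$ be a process such that $\E[p(X_t)]=\E[p(X_0)]+\int_0^t\E[Ap(X_s)]\dd s$ for all polynomials $p$. Let $V$ be a non-explosive chain, independent of $X$, that satisfies \eqref{eq:ident}. Assume that the states reachable from each $v$ have bounded norm. Then $\E[H_v(X_t)]=\E_v[H_{V_t}(X_0)]$.
\end{lemme}

\begin{proof}
The function $h(t,w)\coloneqq\E[H_w(X_t)]$ is bounded on the states reachable from $v$. It satisfies $\partial_th(t,w)=\sum_{w'}q(w,w')(h(t,w')-h(t,w))$. Hence $h(t-s,V_s)$, stopped at $\tau_G$, is a bounded martingale on $[0,t]$. Take expectations and let $G$ increase.
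\end{proof}

Suppose that $X$ is Feller and that the polynomials lie in the domain of $A$. If a polynomial $p\geq0$ vanishes at $x$, then $Ap(x)\geq0$. Taylor's formula and the convexity of $y\mapsto y^i$ on $\R_+$ then give, for polynomials $p$ and $\psi\geq0$ and integers $i\geq1$,
\begin{equation}\label{eq:pmp}
\|Ap\|\leq C\|p\|_{C^2},\qquad A(\psi^i)\geq i\psi^{i-1}A\psi .
\end{equation}

\subsection{Following the semigroup with polynomials}
Set
\[
U\coloneqq\{g\in C(\Delta):\|g\|<1\},\qquad\cB\coloneqq\{H_v:|v|\leq1\}.
\]
By Lemma \ref{lem:elev}, $\cB$ is convex and contains every polynomial in $U$. We treat two settings in parallel.
\begin{enumerate}
\item[(I)] $X$ is Feller and the polynomials form a core. Here $\cF$ is the set of polynomials in $U$, and $\cG\coloneqq U$.
\item[(II)] $X$ has a contractive Bernstein dual. Here $\cF\coloneqq\cB$, and $\cG$ is the set of mixtures of elements of $\cB$.
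\end{enumerate}
In both settings $\cG$ is convex and contains $U$, by Lemma \ref{lem:mix}(i). A \emph{root} is a vector $v$ with rational entries such that $|v|=1$, $H_v\in\cF$ and $\deg v$ is not divisible by $3$.

\begin{lemme}\label{lem:roots}
Every element of $\cG$ is a mixture of polynomials $H_v$ with $v$ a root.
\end{lemme}

\begin{proof}
By Lemma \ref{lem:mix}(i) it suffices to treat $p\in\cF$. Write $p=H_w$, where $n=\deg w$ is large and not divisible by $3$. In setting (II) we have $|w|\leq1$, so $w$ is a convex combination of vectors with entries $\pm1$, and these are roots.

In setting (I) we may assume $|w|<1$. Then $w$ is a convex combination of rational vectors of norm less than $1$. Each of these lies between the two vectors obtained by setting one entry to $1$ or $-1$. If that entry is not indexed by some $ne_i$, both vectors are roots, because $\sum_ib_{ne_i}>0$ on $\Delta$.
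\end{proof}

The next lemma provides an Euler scheme for the semigroup whose error can be repaired by jumps of small total probability.

\begin{lemme}\label{lem:block}
Let $p\in\cF$, $T>0$ and $\eta\in(0,1)$. For all large $N$ there are $p_0=p,p_1,\dots,p_N\in\cF$, $g_l\in\cG$ and $r_l\geq0$ such that
\[
p_l+\tfrac TNAp_l=(1-r_l)p_{l+1}+r_lg_l\quad(l<N),\qquad\sum_{l<N}r_l\leq\eta,\qquad\|p_N-P_Tp\|\leq\eta .
\]
\end{lemme}

\begin{proof}
Put $h\coloneqq T/N$.

\emph{Setting (I).} For $1\leq l\leq N$, choose a polynomial $p_l$ with
\[
\|p_l-P_{lh}p\|+\|Ap_l-AP_{lh}p\|\leq N^{-2}.
\]
Since $\|P_{lh}(p+hAp-P_hp)\|=o(1/N)$ uniformly in $l$, we get $\|p_l+hAp_l-p_{l+1}\|=o(1/N)$ uniformly in $l$. Set $r_l\coloneqq\eta/N$ and
\[
g_l\coloneqq p_{l+1}+(p_l+hAp_l-p_{l+1})/r_l.
\]
The norms of $p_l$ and $g_l$ are at most $\|p\|+o(1)$, so these functions lie in $U$ for large $N$.

\emph{Setting (II).} Here we average the given dual. Write $p=H_v$ with $|v|\leq1$, and choose a finite set $G\ni v$ such that $\Pb_v(\tau_G\leq T)<\eta/4$. Take $N$ so large that $hq(w)<1$ on $G$. Let $(Z_l)$ be the discrete-time chain started at $v$ that moves from $w\in G$ to $w'\neq w$ with probability $hq(w,w')$ and otherwise stays at $w$. Let $E_l$ be the event that $Z_0,\dots,Z_l\in G$, and set
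\[
\beta_l\coloneqq\Pb(E_l),\qquad p_l\coloneqq\E[H_{Z_l}\mid E_l]\in\cB,\qquad r_l\coloneqq1-\beta_{l+1}/\beta_l.
\]
By \eqref{eq:ident}, $p_l+hAp_l=\E[H_{Z_{l+1}}\mid E_l]$. Splitting this expectation according to whether $E_{l+1}$ occurs gives the required identity, with $g_l\in\cG$.

Since $G$ is finite, $\beta_N\to\Pb_v(\tau_G>T)$ and $\beta_Np_N\to\E_v[H_{V_T};\tau_G>T]$ as $N\to\infty$. For large $N$ we therefore have $\beta_N>1-\eta/4$ and $\|\beta_Np_N-P_Tp\|<\eta/4$. It follows that $\|p_N-P_Tp\|\leq\eta$ and $\sum_lr_l\leq-\log\beta_N\leq\eta$.
\end{proof}

\subsection{Construction of the dual}
We now build the dual on a countable set of vectors of norm one.

\begin{prop}\label{prop:main}
Assume (I) or (II), and let $\epsilon\in(0,1)$. There is a countable set $\cS$ of vectors of norm one and positive degree, containing the roots, and a non-explosive chain on the union of $\cS$ and the constants in $[-1,1]$, with the following properties.
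\begin{enumerate}
\item[(a)] The identity \eqref{eq:ident} holds on $\cS$. In setting (I), $H_w\in U$ for all $w\in\cS$.
\item[(b)] For each $w\in\cS$ there is $f\in\cF$, equal to $H_w$ if $w$ is a root, such that
\[
\Pb_w(L_{t+\epsilon}\neq0)\leq\omega(P_tf)+\epsilon,\qquad t\geq0.
\]
\end{enumerate}
The same holds if one further vector $v$, with $|v|=1$, $\deg v\geq1$ and $H_v\in\cF$, is counted as a root.
\end{prop}

\begin{proof}
Set $T\coloneqq\epsilon/3$, $\eta\coloneqq\epsilon/20$ and $\eta_j\coloneqq\eta2^{-j}$. To each root $v$ we attach an infinite sequence of states, called its \emph{track}.

\emph{Step 1: the polynomials of a track.} Let $f_0\coloneqq H_v$. Given $f_j\in\cF$, apply Lemma \ref{lem:block} to $p=f_j$ with tolerance $\eta_j$. We call the resulting list $p_0,\dots,p_{N-1}$ the $j$-th \emph{block}. We take $N=N_j$ so large that a sum of $N$ independent exponential variables of mean $T/N$ exceeds $T(1+2^{-j-1})$ with probability at most $\eta_j$.

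By Lemma \ref{lem:elev}, in some degree all coefficients of $p_N$ lie in a closed interval $J\subset[-1,1]$ of length $2\pi_j$, where $0<\pi_j\leq\omega(p_N)+\eta_j$. In setting (I) we may assume that they lie in the interior of $J$. The midpoint of $J$ equals $(1-\pi_j)c$ for some $c\in[-1,1]$. Hence
\begin{equation}\label{eq:split}
p_N=\pi_jf_{j+1}+(1-\pi_j)c\quad\text{with }f_{j+1}\in\cF.
\end{equation}
Insert \eqref{eq:split} in the last identity of the block, and concatenate the blocks. This gives a sequence $(p_l)_{l\geq0}$ in $\cF$ with $p_0=H_v$ and
\begin{equation}\label{eq:track}
p_l+Ap_l/q_l=a_lp_{l+1}+s_lc_l+r_lg_l .
\end{equation}
Here $q_l=N_j/T$ in block $j$, $c_l\in[-1,1]$ and $g_l\in\cG$. The weights $a_l,s_l,r_l$ are nonnegative and sum to one. Moreover, $\sum_lr_l\leq2\eta$, and $a_l\leq\pi_j$ at the last index of block $j$.

\emph{Step 2: a bound on the products of the $\pi_j$.} The seminorm $\omega$ vanishes on constants and is not increased by $P_t$. By \eqref{eq:split},
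\[
\omega(\pi_if_{i+1}-P_Tf_i)\leq\eta_i,\qquad\pi_i\leq\omega(P_Tf_i)+2\eta_i.
\]
Induction on $k\geq j$, using the first inequality, gives
\[
\omega\big(\pi_j\cdots\pi_{k-1}f_k-P_{(k-j)T}f_j\big)\leq\eta_j+\dots+\eta_{k-1}.
\]
Combining this, for $k=j+m-1$, with the second inequality, we obtain
\begin{equation}\label{eq:prod}
\pi_j\cdots\pi_{j+m-1}\leq\omega(P_{mT}f_j)+4\eta,\qquad j\geq0,\ m\geq1.
\end{equation}

\emph{Step 3: the coefficient vectors.} The states of all tracks must be distinct, so that the process is Markov. They must also have norm exactly one, so that no jump increases the norm. Assign disjoint infinite sets of degrees in $3\N$ to the countably many pairs $(v,l)$ with $l\geq1$, avoiding the degree of the additional root. Let $w_0\coloneqq v$, $\delta_0\coloneqq0$ and $u_0\coloneqq0$. For $l\geq1$ we choose $w_l$ of one of the assigned degrees, as follows.

If $p_l\notin U$, choose $w_l$ with $H_{w_l}=p_l$ and $|w_l|\leq1$. Necessarily $|w_l|=1$. Put $\delta_l\coloneqq0$ and $u_l\coloneqq0$.

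If $p_l\in U$, put $\delta_l\coloneqq\eta2^{-l}$. By Lemma \ref{lem:unit} we can choose $w_l$ with $|w_l|=1$ such that $u_l\coloneqq H_{w_l}-p_l$ is as small as we wish in $C^2$.

In either case set $\hat q_l\coloneqq q_l/(1-\delta_l)$. Then
\begin{align*}
H_{w_l}+AH_{w_l}/\hat q_l&=(1-\delta_l)(p_l+Ap_l/q_l)+\big[\delta_lp_l+u_l+Au_l/\hat q_l\big],\\
p_l&=(1-\delta_l)H_{w_l}+\big[\delta_lp_l-(1-\delta_l)u_l\big].
\end{align*}
If $\delta_l=0$, both brackets vanish. If $\delta_l>0$, then by \eqref{eq:pmp} we can take $u_l$ so small that $H_{w_l}\in U$ and both brackets lie in $\delta_lU$. We insert \eqref{eq:track} in the first line, and then use the second line at index $l+1$. This yields
\begin{equation}\label{eq:track2}
H_{w_l}+AH_{w_l}/\hat q_l=\hat a_lH_{w_{l+1}}+\hat s_lc_l+\hat r_l\hat g_l,
\end{equation}
with $\hat g_l\in\cG$ and nonnegative weights summing to one. We have $\hat a_l\leq a_l$ and $\hat r_l\leq r_l+\delta_l+\delta_{l+1}$. In particular, $\sum_l\hat r_l\leq4\eta$.

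\emph{Step 4: the chain.} Let $\cS$ consist of the states $w_l$ of all tracks. At $w_l$ the chain waits for an exponential time of rate $\hat q_l$. It then moves to $w_{l+1}$ with probability $\hat a_l$, and to the constant $c_l$ with probability $\hat s_l$. With probability $\hat r_l$ it \emph{restarts}: it jumps to a root drawn from a mixture that represents $\hat g_l$ (Lemma \ref{lem:roots}). Jumps from a state to itself are ignored. Now \eqref{eq:track2} is exactly \eqref{eq:ident}, which proves (a).

From any state, the probability of ever restarting is at most $4\eta<1$. So there are finitely many restarts almost surely. Along a track we have $\sum_l1/\hat q_l=\infty$, since each block contributes at least $T/2$. Hence the chain is non-explosive.

To prove (b), let $j\coloneqq0$ if $w$ is a root. Otherwise let $j$ be the index of the block following the one that contains $w$. Set $m\coloneqq\lfloor t/T\rfloor+1$. Outside an event of probability $4\eta$ there is no restart. Since $\hat q_l\geq q_l$, outside an event of probability $2\eta$ the holding times of each block $i$ of the track add up to at most $T(1+2^{-i-1})$. Outside both events, by time $(m+2)T\leq t+\epsilon$ the chain has either been absorbed or passed through the blocks $j,\dots,j+m-1$. It passes through them with probability at most $\pi_j\cdots\pi_{j+m-1}$. By \eqref{eq:prod} and $mT\geq t$, we conclude that $\Pb_w(L_{t+\epsilon}\neq0)\leq\omega(P_tf_j)+10\eta$.
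\end{proof}

\subsection{Bounded duals and optimal duals}

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:opt}]
In Theorem \ref{thm:exist}, (ii) implies (i) trivially, and (i) implies (iii) by Lemma \ref{lem:nec}. It remains to construct, under (iii), a dual with the properties (1)--(3) of Theorem \ref{thm:opt}. We work in setting (II) if $X$ has a contractive dual, and in setting (I) otherwise.

Apply Proposition \ref{prop:main} with $\epsilon/2$. Extend the chain to the positive multiples of $\cS$ by $q(cw,cw')\coloneqq q(w,w')$ for $c>0$. This is consistent because all vectors in $\cS$ have norm one.

Let $v$ be any other vector of positive degree. Choose a rate $q$ so large that $e^{-q\epsilon/2}\leq\epsilon/2$. If $v=0$, let it jump to the constant $0$ at rate $q$. Otherwise, set $c\coloneqq(1+\epsilon)|v|$ in setting (I) and $c\coloneqq|v|$ in setting (II). After increasing $q$, we have
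\[
H_v+AH_v/q\in c\,\cG.
\]
This is clear in setting (I). In setting (II) it follows from \eqref{eq:ident} for the given dual. By Lemma \ref{lem:roots}, this function is a mixture of polynomials $H_{cw}$ with $w$ a root. Let $v$ jump at rate $q$ according to that mixture.

The resulting chain on $\V$ is non-explosive and satisfies \eqref{eq:ident} and (1). By Lemma \ref{lem:suff} it is a Bernstein dual. Property (2) follows from Proposition \ref{prop:main}(b), since $\omega(P_tf)\leq D(t)$ for $f\in\cF$ and the first jump costs at most $\epsilon/2$ in time and in probability.

Suppose that $X$ is uniformly ergodic, and let $\phi(v)$ be the probability that $L$ never reaches $0$. Proposition \ref{prop:main}(b) gives $\phi\leq\epsilon/2$ on $\V$. By the Markov property, $\phi(v)\leq\frac\epsilon2\Pb_v(L_t\neq0)$ for all $t$. Letting $t\to\infty$ gives $\phi(v)\leq\frac\epsilon2\phi(v)$, which proves (3).
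\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
The equivalence and \eqref{eq:tv} follow from \eqref{eq:lower} and Theorem \ref{thm:opt}.

In \eqref{eq:exact}, the lower bound is \eqref{eq:lower}, and the case $\deg v=0$ is trivial. Otherwise, count $v/|v|$ as a root in the construction above. For $\epsilon<t$ we get $\Pb_v(L_t\neq0)\leq\omega(P_{t-\epsilon}H_v)/|v|+\epsilon$. Let $\epsilon\to0$ and use the strong continuity of $(P_t)$.

By the Markov property, $s\mapsto\sup_w\Pb_w(L_s\neq0)$ is submultiplicative. Hence both limits in \eqref{eq:rate} exist, and the left-hand side is at least the right-hand side. For the dual of Theorem \ref{thm:opt}, the limit on the left is at most $(t+\epsilon)^{-1}\log(D(t)+\epsilon)$ for every $t$. Let $\epsilon\to0$ and then $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sieg}]
Siegmund duality gives $P_tF(x)=\Pb_F(Y_t\leq x)$, which is nondecreasing in $x$. Hence $\omega(P_tH_v)=P_tF(1)-P_tF(0)=\Pb_F(0<Y_t\leq1)$. Now apply \eqref{eq:exact}.
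\end{proof}

\subsection{Contractive duals on the unit interval}
The remaining task is to move a polynomial that touches $\pm1$ at an endpoint into $U$, in finitely many jumps and without leaving $\cB$.

\begin{lemme}\label{lem:order}
Let $d=1$. Assume that $X$ is Feller, that the polynomials lie in the domain of $A$, and that \eqref{eq:leave} and \eqref{eq:K} hold. Let $p$ have nonnegative Bernstein coefficients and a zero of order $i\geq1$ at $0$. Then $Ap\geq cx^{i-1}$ near $0$ for some $c>0$. The symmetric statement holds at $1$.
\end{lemme}

\begin{proof}
The map $f\mapsto A(xf)(0)$ is a positive linear functional on polynomials. It is therefore given by a finite measure on $[0,1]$, which charges $[0,1)$ by \eqref{eq:leave}. So $A\psi(0)>0$ for $\psi\coloneqq x(1-x)^l$ and every $l\geq0$.

Writing $p$ in degree $i(l+1)$ for a large $l$, we get $p=c_1\psi^i+\tilde p$. Here $c_1>0$, and $\tilde p=O(x^{i+1})$ has nonnegative coefficients. By \eqref{eq:pmp} and \eqref{eq:K}, $Ap\geq c_1i\psi^{i-1}A\psi-C\tilde p$, and the claim follows.
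\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Suppose that $X$ has a contractive dual. By Lemma \ref{lem:nec}, only \eqref{eq:K} needs proof. Write $b_\alpha=1-H_v$ with $|v|\leq1$. Then \eqref{eq:ident} gives
\[
Ab_\alpha=\sum_wq(v,w)(1-H_w)-q(v)b_\alpha\geq-q(v)b_\alpha .
\]

For the converse, take the chain of Proposition \ref{prop:main} in setting (I), extended to the positive multiples of $\cS$. Let constant vectors of positive degree jump at rate one to the corresponding constant. By scaling, it remains to define the jumps from a nonconstant $v\notin\cS$ with $|v|=1$.

Put $f\coloneqq H_v$. The polynomials $1\pm f$ are nonzero and have nonnegative coefficients, so they are positive on $(0,1)$. Let $k_0,k_1\geq0$ be the orders of vanishing of $1-f^2$ at $0$ and $1$, and call $k_0+k_1$ the \emph{rank} of $v$. By \eqref{eq:K}, we can choose $q$ so large that $g\coloneqq f+Af/q$ satisfies
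\begin{equation}\label{eq:half}
1\pm g\geq\tfrac12(1\pm f).
\end{equation}
If $g\in U$, let $v$ jump at rate $q$ to the roots, according to a mixture that represents $g$. This covers the case of rank $0$.

Suppose that $g\notin U$. Let $f^*$ be the polynomial of degree $k_0+k_1+1$ whose first $(k_0-1)^+$ Bernstein coefficients equal $f(0)$, whose last $(k_1-1)^+$ coefficients equal $f(1)$, and whose other coefficients vanish. Then $1-(f^*)^2$ vanishes to the orders $(k_0-1)^+$ and $(k_1-1)^+$ at the endpoints. By \eqref{eq:half} and Lemma \ref{lem:order}, applied to $1\pm f$, there is $\delta\in(0,1)$ such that
\[
1\pm g\geq2\delta(1\pm f^*).
\]
Hence $\tilde g\coloneqq(g-\delta f^*)/(1-\delta)$ satisfies $1\pm\tilde g\geq\delta(1\pm f^*)$. By Lemma \ref{lem:mix}(ii), $\tilde g$ is a mixture of polynomials $p_k\in\cB$. So $g$ is a mixture of the polynomials
\[
(1-\delta)p_k+\delta f^*=H_{v_k},\qquad|v_k|\leq1.
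\]
Let $v$ jump at rate $q$ to the $v_k$ according to this mixture.

By \eqref{eq:half}, $|g|=1$ at one of the endpoints, and all the $H_{v_k}$ must agree with $g$ there. Thus $|v_k|=1$ and $v_k\notin\cS$. Since $1\pm H_{v_k}\geq\delta(1\pm f^*)$, each $v_k$ is nonconstant and has smaller rank than $v$. The chain therefore reaches a root after at most $k_0+k_1+1$ jumps. It is non-explosive and contractive, and it satisfies \eqref{eq:ident}. Lemma \ref{lem:suff} completes the proof.
\end{proof}

\section{Proofs of the results for $\Lambda$-Wright--Fisher processes}\label{s4}

\subsection{An ancestral dual for Lipschitz selection}
Write $A=A_\sigma+A_0$, where $A_\sigma$ is the first term of \eqref{eq:gen}. Subtracting $x\cdot\sigma(x)$ from each component of $\sigma$, we may assume that $x\cdot\sigma(x)=0$. Let $\kappa$ be the Lipschitz constant of $\sigma$ for the Euclidean norm $|\cdot|_2$. All constants in this subsection are independent of $n$.

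\begin{prop}\label{prop:sel}
For each $n\geq1$ there are stochastic matrices $K$ and $K^0,K^1,\dots$, with columns indexed by $\Pi(n)$, and rates $\lambda,\lambda_0,\lambda_1,\ldots\geq0$, such that
\[
A_\sigma H_v=\lambda(H_{Kv}-H_v)+\sum_{k\geq0}\lambda_k(H_{K^kv}-H_v),\qquad v\in\R^{\Pi(n)}.
\]
The rows of $K$ are indexed by $\Pi(n+2)$. Moreover, $\lambda\leq Cn$ and $\sum_k\lambda_k\leq C$.
\end{prop}

\begin{proof}
\emph{Step 1: a quadratic minorant.} Let $\alpha\in\Pi(n)$ and $y\coloneqq\alpha/n$. Then $A_\sigma b_\alpha=b_\alpha\,\alpha\cdot\sigma$. Since $x\cdot\sigma(x)=y\cdot\sigma(y)=0$,
\[
\alpha\cdot\sigma(x)=n(y-x)\cdot\sigma(x)\geq-n\,x\cdot\sigma(y)-\kappa n|x-y|_2^2\eqqcolon\ell_\alpha(x).
\]
We can write $\ell_\alpha(x)=\sum_{i,j}x_ix_j\ell_\alpha^{ij}$, where
\[
\ell^{ij}_\alpha\coloneqq-n\sigma_i(y)-\kappa n(e_i-y)\cdot(e_j-y).
\]
Take $q\coloneqq C_2n$, with $C_2$ so large that $q+\ell_\alpha^{ij}\geq0$ for all $\alpha,i,j$.

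For $\gamma\in\Pi(n+2)$, let $I,J$ be the types of two individuals drawn without replacement from a sample of composition $\gamma$. If $\gamma=\alpha+e_i+e_j$, then $x_ix_jb_\alpha=\Pb(I=i,J=j)\,b_\gamma$. Hence
\[
b_\alpha(q+\ell_\alpha)=\sum_\gamma M(\gamma,\alpha)b_\gamma,\qquad M(\gamma,\alpha)\coloneqq\E\big[(q+\ell_\alpha^{IJ})\mathbf 1_{\{\gamma-e_I-e_J=\alpha\}}\big]\geq0.
\]

\emph{Step 2: the row sums are almost constant.} Let $z\coloneqq\gamma/(n+2)$. If $\alpha=\gamma-e_I-e_J$, then $|y-z|_2=O(1/n)$. The Lipschitz property therefore gives
\[
\ell_\alpha^{IJ}=-n\sigma_I(z)-\kappa n(e_I-z)\cdot(e_J-z)+O(1).
\]
We have $\E[\sigma_I(z)]=z\cdot\sigma(z)=0$ and $\E[e_J-z\mid I]=-(e_I-z)/(n+1)$. Thus $s(\gamma)\coloneqq\sum_\alpha M(\gamma,\alpha)$ satisfies $|s(\gamma)-q|\leq C_1$, with $C_1$ independent of $C_2$. We may assume $C_2>C_1$. Set
\[
\lambda\coloneqq q-C_1,\qquad K(\gamma,\alpha)\coloneqq M(\gamma,\alpha)/s(\gamma),\qquad M'\coloneqq M-\lambda K\geq0.
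\]
With $R_\alpha\coloneqq1+\alpha\cdot\sigma-\ell_\alpha\geq1$, we obtain
\begin{equation}\label{eq:decomp}
(q+1)b_\alpha+A_\sigma b_\alpha=\lambda\sum_\gamma K(\gamma,\alpha)b_\gamma+\sum_\gamma M'(\gamma,\alpha)b_\gamma+b_\alpha R_\alpha .
\end{equation}
Summing over $\alpha$ shows that the last two terms add up to the constant $C_1+1$. In particular, $\sum_\alpha b_\alpha R_\alpha$ is a polynomial.

\emph{Step 3: the remainder.} For $k\geq0$, choose polynomials $R^k_\alpha$ such that
\[
\|R^k_\alpha-R_\alpha\|\leq2^{-k-4},\qquad\sum_\alpha b_\alpha R^k_\alpha=\sum_\alpha b_\alpha R_\alpha .
\]
To do so, take polynomials $\tilde R_\alpha$ within $2^{-k-5}$ of $R_\alpha$, and add to each of them the polynomial $\sum_\beta b_\beta(R_\beta-\tilde R_\beta)$. Define
\[
F^0_\alpha\coloneqq\sum_\gamma M'(\gamma,\alpha)b_\gamma+b_\alpha\big(R^0_\alpha-\tfrac12\big),\qquad F^k_\alpha\coloneqq b_\alpha\big(R^k_\alpha-R^{k-1}_\alpha+2^{-k-1}\big)\quad(k\geq1).
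\]
Then $\sum_kF^k_\alpha$ equals the sum of the last two terms of \eqref{eq:decomp}. The polynomials in parentheses are strictly positive. By Lemma \ref{lem:elev}, there is a degree $m_k$ in which all the $F^k_\alpha$ have nonnegative coefficients.

Furthermore, $\sum_\alpha F^k_\alpha$ is the constant $\lambda_k$, where $\lambda_0\coloneqq C_1+\frac12$ and $\lambda_k\coloneqq2^{-k-1}$ for $k\geq1$. Since the Bernstein polynomials of degree $m_k$ are linearly independent, $F^k_\alpha=\lambda_k\sum_\gamma K^k(\gamma,\alpha)b_\gamma$ for a stochastic matrix $K^k$. Finally, $\lambda+\sum_k\lambda_k=q+1$. Multiplying \eqref{eq:decomp} by $v_\alpha$ and summing over $\alpha$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The process generated by $A_0$ has an ancestral dual. This is the case without selection of \cite[Sec.~2.1]{Hum} and, when \eqref{eq:env} is present, of \cite[Thm.~2.2]{CHV}. Its degree increases only through the environment, and its rates satisfy
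\[
\sum_{m>n}\lambda_{n,m}(m-n)\leq n\,\mu((-1,1)).
\]
By Lemma \ref{lem:nec}, it satisfies \eqref{eq:ident} for $A_0$.

Add to this chain the jumps of Proposition \ref{prop:sel}. If several matrices lead from degree $n$ to the same degree $m$, replace them by their rate-weighted average. The new chain satisfies \eqref{eq:ident} for $A$. The jumps through the matrices $K^k$ have bounded total rate. Between two of them, the mean upward drift of $L$ at $n$ is at most $Cn$. Hence the chain is non-explosive.

The operator $A$ satisfies the positive maximum principle and $A1=0$, so its martingale problem has a solution for each initial law \cite[Thm.~4.5.4]{EK}. Lemma \ref{lem:suff} determines the one-dimensional distributions of every solution. By \cite[Thm.~4.4.2]{EK}, the solution is unique and Markov, and Lemma \ref{lem:suff} gives \eqref{eq:dual}.
\end{proof}

\subsection{Absorption under bidirectional mutation}

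\begin{proof}[Proof of Corollary \ref{cor:wf}]
By Theorem \ref{thm:lip} and Corollary \ref{cor:opt}, it suffices to check uniform ergodicity. We use the classical splitting argument of Dubins and Freedman \cite{DF}. The drift is Lipschitz and all jump maps in the equation \cite[(1.1)]{CV} are nondecreasing. So $X$ is stochastically monotone, by the comparison theorem \cite[Thm.~2.3]{DL}.

Let $S$ be the smallest closed set such that $\Pb_0(X_t\in S)=1$ for all $t$, and let $m\coloneqq\max S$. By the Feller property, $\Pb_m(X_t\in S)=1$ for all $t$. Hence $f(x)\coloneqq e^{k(x-m)}$ satisfies $Af(m)\leq0$ for every $k>0$. On the other hand, write $\iota(x)\coloneqq x$. The inequality $e^u\geq1+u+\frac12(u^+)^2$ gives
\[
Af(m)\geq k\,A\iota(m)+\tfrac12k^2m(1-m)^2\Lambda([0,1]).
\]
Taking $k$ large excludes $0<m<1$, and $A\iota(0)=\theta_{01}+\nu((0,1))>0$ excludes $m=0$. So $m=1$.

Thus $\Pb_0(X_t>1/2)>0$ for some $t$, and by monotonicity for all larger $t$. The same argument applies from $1$. So there are $t_0,\delta>0$ such that $\Pb_0(X_{t_0}>1/2)\geq\delta$ and $\Pb_1(X_{t_0}<1/2)\geq\delta$. For a continuous nondecreasing $f$, the function $P_{t_0}f$ is nondecreasing, and
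\[
P_{t_0}f(1)\leq\delta f(\tfrac12)+(1-\delta)f(1),\qquad P_{t_0}f(0)\geq\delta f(\tfrac12)+(1-\delta)f(0).
\]
Hence $\omega(P_{t_0}f)\leq(1-\delta)\omega(f)$. Every polynomial $p$ is a difference of two such functions, so $\omega(P_tp)\to0$.
\end{proof}

\appendix
\section{Some facts about Bernstein polynomials}\label{app}

The first lemma is classical. Part (ii) of the second, with its proof, is due to Keane and O'Brien \cite{KO}.

\begin{lemme}[Degree elevation]\label{lem:elev}
Let $\deg v=n\leq m$. Then $H_v=H_w$ for a vector $w$ of degree $m$ such that $|w|\leq|v|$ and $|w_\gamma-H_v(\gamma/m)|\leq n^2|v|/m$ for all $\gamma\in\Pi(m)$.
\end{lemme}

\begin{proof}
Let $w_\gamma$ be the mean of $v_\alpha$, where $\alpha$ is the composition of $n$ draws without replacement from a sample of composition $\gamma$. Then $H_w=H_v$. Drawing with replacement gives $H_v(\gamma/m)$ instead. The two sampling schemes can be coupled so that they differ with probability at most $n^2/(2m)$.
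\end{proof}

\begin{lemme}[Mixtures]\label{lem:mix}
\emph{(i)} Every $g\in U$ is a mixture of polynomials in $U$.

\emph{(ii)} Let $d=1$, and let $g\in C([0,1])$ satisfy $1-|g|\geq c\,(x(1-x))^k$ for some $c,k>0$. Then $g$ is a mixture of elements of $\cB$.
\end{lemme}

\begin{proof}
(i) Choose a polynomial $p\in U$ so close to $g$ that $g_1\coloneqq2g-p\in U$. Then $g=\frac12p+\frac12g_1$, and we iterate.

(ii) Let $v$ have degree $n$, with $v_i\coloneqq1$ if $g(i/n)>0$ and $v_i\coloneqq-1$ otherwise. We claim that $1\pm H_v\leq3(1\pm g)$ for large $n$. By symmetry, we consider the minus sign. The claim is clear where $g\leq1/3$. Elsewhere, by uniform continuity, there is $\delta>0$ independent of $x$ and $n$ such that
\[
1-H_v(x)\leq2\,\Pb(|B/n-x|\geq\delta),
\]
where $B$ is binomial with parameters $n$ and $x$. This probability is always at most $2e^{-2n\delta^2}$. It is at most $2^nx^{\delta n}$ for $x<\delta$, and at most $2^n(1-x)^{\delta n}$ for $x>1-\delta$. For large $n$ it is therefore below $c\,(x(1-x))^k$ on all of $[0,1]$, which proves the claim.

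Now $g=\frac14H_v+\frac34g_1$, where $1\pm g_1\geq\frac13(1\pm g)$. So $g_1$ satisfies the hypothesis again, and we iterate.
\end{proof}

\begin{lemme}[Vectors of norm one]\label{lem:unit}
Let $p\in U$ be a polynomial. For all large $k$ there is a vector $w^k$ of degree $3k$ with $|w^k|=1$, such that $\|H_{w^k}-p\|_{C^2}\to0$ as $k\to\infty$.
\end{lemme}

\begin{proof}
The polynomial $\psi\coloneqq x_0x_1(x_0-x_1)$ satisfies $\|\psi\|\leq1/10$, so $\|\psi^k\|_{C^2}\leq Ck^210^{-k}$. In degree $3k$, the nonzero Bernstein coefficients of $\psi^k$ are $\pm\binom kj/\binom{3k}{k+j}$, $0\leq j\leq k$. The largest of them has modulus at least $4^{-k}/(k+1)$. Normalising, we obtain a vector $z^k$ with $|z^k|=1$ and $\|H_{z^k}\|_{C^2}\to0$.

For large $k$, the vector $v^k$ that represents $p$ in degree $3k$ has norm less than $1$. By continuity, $|v^k+sz^k|=1$ for some $s\in[0,2]$, and we take $w^k\coloneqq v^k+sz^k$.
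\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis. Strong uniform times and finite random walks. \emph{Adv. Appl. Math.} 8 (1987).

\bibitem{Ang} O.~Angtuncio Hern\'andez. Multivariate Bernstein duality for tournament Wright--Fisher diffusions. arXiv:2611.13731 (2026).

\bibitem{BCD} E.~Baake, F.~Cordero and H.~Dopmeyer. Genealogical structures under interactive neutral reproduction: factorial moment duality via a Frankenstein process. arXiv:2605.02499 (2026).

\bibitem{CHS} F.~Cordero, S.~Hummel and E.~Schertzer. General selection models: Bernstein duality and minimal ancestral structures. \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{CHV} F.~Cordero, S.~Hummel and G.~V\'echambre. Bernstein duality revisited: frequency-dependent selection, coordinated mutation and opposing environments. \emph{Bernoulli} 32 (2026); arXiv:2407.01242.

\bibitem{CV} F.~Cordero and G.~V\'echambre. Distance to stationarity and open set recurrence for ergodic processes on the unit interval with a Bernstein or a Siegmund dual. arXiv preprint (July 2025).

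\bibitem{DL} D.~A. Dawson and Z.~Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40 (2012).

\bibitem{DF} L.~E. Dubins and D.~A. Freedman. Invariant probabilities for certain Markov processes. \emph{Ann. Math. Statist.} 37 (1966).

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{FV} C.~Foucart and M.~Vidmar. Positive Markov processes in Laplace duality. arXiv preprint (2025).

\bibitem{GOS} A.~Gonz\'alez Casanova, A.~Offenstadt and A.~Siri-J\'egousse. Moment duality and propagation of exchangeability. arXiv:2606.28174 (2026).

\bibitem{Hum} S.~Hummel. Multi-type $\Lambda$-Wright--Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments. arXiv:2610.14831 (2026).

\bibitem{JK} S.~Jansen and N.~Kurt. On the notion(s) of duality for Markov processes. \emph{Probab. Surv.} 11 (2014).

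\bibitem{KO} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4 (1994).

\bibitem{KLS} J.~Koskela, K.~{\L}atuszy\'nski and D.~Span\`o. Bernoulli factories and duality in Wright--Fisher and Allen--Cahn models of population genetics. \emph{Theor. Popul. Biol.} 156 (2024).

\bibitem{KN} S.~M. Krone and C.~Neuhauser. Ancestral processes with selection. \emph{Theor. Popul. Biol.} 51 (1997).

\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63 (2015).

\bibitem{Sieg} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976).

\end{thebibliography}
\end{document}
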